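\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{\bf Harmonic potentials for c-map and homogeneous quaternionic $\sigma$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the harmonic superspace potential $\cL^{+4}$ of
every quaternionic space in the image of the supergravity c-map, for any
prepotential and any one-loop parameter. At tree level it is built from the
square of the Hesse potential. For the Alekseevskii spaces it is a quartic
polynomial plus one rational term. This settles the case left open by Galperin
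and Ogievetsky and completes the list of potentials for homogeneous quaternionic
K\"ahler manifolds. We also show that a c-map space has a polynomial potential in
normal form exactly when it is locally symmetric. The derivation rests on an
identity for the twistor lines through a given point.
\end{abstract}

\section{Introduction}

The scalars of $n$ hypermultiplets in $N=2$ supergravity take values in a
$4n$-dimensional quaternionic K\"ahler manifold $M$ of negative curvature
\cite{bw}. In harmonic superspace such a model is specified by one function, the
potential or Hamiltonian $\cL^{+4}$ \cite{bgio,gio}:
\be
S=\int d\zeta_A^{-4}du\,\{\Omega(Q^+,D^{++}Q^+)-q^+_iD^{++}q^{+i}
+\cL^{+4}(Q^+,q^+,u^-)\}. \label{action}
\ee
Here $\Omega$ is a constant symplectic form on $\C^{2n}$, $q^+_i$ is the
compensator, $q^{+i}=\epsilon^{ij}q^+_j$ with $\epsilon^{12}=1$, and
$u^{+i}u^-_i=1$. We write $Q,q,u,\cL$ for $Q^+,q^+,u^-,\cL^{+4}$ and put
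$t=q^iu_i=u_1q_2-u_2q_1$. The potential depends on a choice of coordinates. We
call it \emph{normal} if
\be
\cL=\sum_{d\ge4}\frac{P_d(Q,u)}{t^{d-2}}, \label{normal}
\ee
where $P_d$ is a polynomial of degree $d$ in $Q$ and $d-4$ in $u$. This is the
counterpart of the normal gauge of hyperk\"ahler geometry \cite{book}.

Galperin and Ogievetsky \cite{go} found $\cL$ for the symmetric spaces. It has the
form $P_4(Q)/t^2$, and the quartic was later related to the invariant of the
corresponding Freudenthal triple system \cite{gun}. They suggested that the
nonsymmetric homogeneous spaces of Alekseevskii \cite{al} might have a similar
description. These spaces have since been fully classified \cite{dwvp,cortes},
and B\"ohm and Lafuente \cite[Corollary B]{bl} proved that there are no further
homogeneous ones. They all belong to the much larger class of c-map spaces
\cite{cmap}, which has a one-loop deformation \cite{rsv}. For this class one
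knows contour integral Lagrangians for tensor multiplets and the twistor lines
\cite{rsv,rvv,npv,apsv}, and the hyperk\"ahler potential has been expressed
through the Hesse potential \cite{rvv,npv}. These descriptions are singular at
two points of each twistor line. To our knowledge no regular potential $\cL$ has
been given for a general c-map space, or for any nonsymmetric homogeneous space.

In this paper we find $\cL$ for the whole class. To state the result, let
$\cC\subset\C^{2n}$ be the cone of periods $(X^\Lambda,F_\Lambda)$ of a special
K\"ahler manifold. It is Lagrangian for
\be
\la x,y\ra=i(x_\Lambda y^\Lambda-x^\Lambda y_\Lambda).
\ee
The tangent spaces of $\cC$ and of the conjugate cone $\bar\cC$ are transverse,
so the equation
\be
\cH(A+B)=\la A,B\ra,\qquad A\in\cC,\quad B\in\bar\cC, \label{hesse}
\ee
locally defines a holomorphic function of degree two. This is the Hesse
potential. On real vectors it is proportional to the entropy of a BPS black hole
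with those charges. For one-loop parameter $c$ we put
\be
I=\frac{(1+4c\cH)^{3/2}-1-6c\cH}{6c^2},\qquad\mbox{so that}\quad I=\cH^2\quad
\mbox{for } c=0. \label{I}
\ee

A point $o\in M$ determines, up to a phase, vectors $A_0\in\cC$ and
$B_0=\bar A_0$. The dilaton at $o$ is $\rho=\la A_0,B_0\ra-c$, and we work in the
usual domain $\rho>0$, $\rho+2c>0$ of the metric. Rescaling $A_0$ and $c$, we
arrange that $\rho=1$ at $o$. Let $E'$ consist of the vectors tangent to $\cC$ at
$A_0$ and orthogonal to $B_0$, and let $E''=\overline{E'}$. Decompose
\be
Q=aA_0+Q'+Q''+bB_0,\qquad Q'\in E',\quad Q''\in E'',
\ee
and define
\be
x=\frac{u_1}{u_2}(1+\alpha)A_0+\frac{u_2}{u_1}(1+\beta)B_0+\frac{u_1Q'+u_2Q''}{t},
\label{x}
\ee
\be
\alpha=\frac{(1+c)u_1a+c\,u_2b}{t\sqrt{1+2c}},\qquad
\beta=\frac{c\,u_1a+(1+c)u_2b}{t\sqrt{1+2c}}. \label{ab}
\ee
Let $I_d$ be the term of degree $d$ in $Q$ of $I(x)$, and let
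$N=Q\cdot\pa/\pa Q$. We prove three statements.

\medskip\noindent
{\bf (A)} \emph{With $\Omega=\frac12\la\,,\ra$, the c-map space has at $o$ the
normal potential}
\be
\cL=\frac{t^2}{4u_1^2u_2^2}\,\Big[(N-3)\,I(x)+3I_0+2I_1+I_2\Big]
=\frac{t^2}{4u_1^2u_2^2}\sum_{d\ge4}(d-3)I_d . \label{main}
\ee
\emph{In particular, the apparent poles at $u_1u_2=0$ cancel.}

\medskip\noindent
{\bf (B)} \emph{For a c-map space the following are equivalent: it has, at some
point, a normal potential polynomial in $Q$; $c=0$ and $\cH^2$ is a quartic
polynomial; it is locally symmetric.}

\medskip\noindent
{\bf (C)} \emph{For a nonsymmetric Alekseevskii space, $Q$ consists of an $SU(2)$
doublet of vectors $Y^i$ and a spinor $\psi$ of an orthogonal group, and}
\be
\cL=\frac1{t^2}\left[(Y^1\!\cdot Y^2)^2-(Y^1)^2(Y^2)^2+2i\,Y^2\!\cdot\mu Y^1
+\Big(1-t\frac{\pa}{\pa t}\Big)\frac{(\mu v)^2}{v^2}\right]. \label{alek}
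\ee
\emph{Here $v=te+u_iY^i$, $e$ is a fixed unit vector, and $\mu$ is the
antisymmetric matrix, quadratic in $\psi$, defined in (\ref{mu}).}

\medskip
The method of \cite{go} determines $\cL$ from the isometries, and a general c-map
space has too few of them. We use instead the fact that $\cL$ measures how a
family of Darboux charts on the hyperk\"ahler cone varies with $u$. The twistor
lines through a point supply such a chart. In Section 3 we compute the Liouville
form in it, and in Section 4 we read off $\cL$ and check its regularity. Section
5 treats the homogeneous spaces.

\section{Potentials and Darboux charts}

This section puts the construction of \cite{bgio,gio} in the form that we need.
Let $\cY$ be the hyperk\"ahler cone over $M$ \cite{swann}, taken locally with
fibre $\C^2\setminus0$ and with one of its complex structures. It carries a
holomorphic Liouville form $\vartheta$ and an antiholomorphic map $j$. We
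identify the fibre over $o$ with the $q$-plane so that there
$\vartheta=q_idq^i$ and $jq=(\bar q_2,-\bar q_1)$. This is unique up to $SU(2)$.
We let $j$ act on $u$ in the same way, and on $Q$ by a quaternionic structure.
For $Z=(Q,q)$ we write
\be
\Theta=\Omega(Q,dQ)-q_idq^i\equiv\Omega(Z,dZ).
\ee

A \emph{family of charts} at $o$ is a holomorphic map $\Phi(Z,u)\in\cY$, defined
for $t\ne0$ and small $|u||Q/t|$. It must have degree one in $Z$ and degree zero
in $u$, commute with $j$, and satisfy $\Phi(0,q,u)=q$ and
\be
-\Phi^*\vartheta=\Theta+\cL\;u_idu^i. \label{chart}
\ee
The coefficient $\cL$ is then real, of degree two in $Z$ and of charge $+4$.

To see that $\cL$ is a potential for $M$, take $m\in\cY$ near the point
$q=(1,0)$ of the fibre. Let $m(u^+)$ be its image under the unit quaternion
$u^+$. At fixed $u$ the map $\Phi$ is symplectic, hence locally invertible, so
\be
\Phi\big(Z(m,u^\pm),u^-\big)=m(u^+) \label{bridge}
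\ee
defines $Z$ on the whole harmonic sphere. The derivative
$\pa^{++}=u^+_i\pa/\pa u^-_i$ annihilates the right hand side. Thus $Z$ follows a
characteristic of $d(\Theta+\cL\,u_idu^i)$. Since $u_idu^i(\pa^{++})=1$, this
says that $Z$ solves the harmonic equations of motion of (\ref{action}). The
solution is real because $\Phi$ commutes with $j$.

By (\ref{chart}), the form $-d\Theta$ evaluated on these solutions is the
pull-back of $d\vartheta$ by $m\mapsto m(u^+)$. It is therefore the triplet of
K\"ahler forms of $\cY$ contracted with $u^+u^+$. If $\cL=O(Q^4)$, the equations
linearized at $Q=0$ are free and have $4n+4$ real solutions, so we have obtained
all nearby solutions. Hence (\ref{action}) reproduces the cone, and with it $M$.

Conversely, in the harmonic construction the components of $Z(m,u^\pm)$ are
Darboux coordinates, holomorphic in the complex structure $u^+$, and
(\ref{bridge}) defines $\Phi$. So we take (\ref{chart}) as the definition of a
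potential of $M$ at $o$.

For (B) we need to know that \emph{a normal potential at $o$ is unique up to a
constant linear transformation of $Q$ and an $SU(2)$ rotation}. Let $\cL$ and
$\cL'$ be two of them, with the same identification of the fibre. Let
$Z\mapsto Z'$ be the $u$-dependent change of chart. It is symplectic and fixes
$Q=0$ pointwise, so
\[
Z'=\big(U(q,u)Q,\;q\big)+O(Q^2).
\]
It maps characteristics to characteristics, and along these both $Q$ and its
image are constant up to $O(Q^3)$. Hence $U$ does not depend on $u$. Being
holomorphic of degree zero in $q\neq0$, it is constant, and we absorb it.

Now regard $G=\Omega(Z,Z')$ as a function of $u$ and $W=\frac12(Z+Z')$. Equation
(\ref{chart}) for the two charts gives
\be
dG+2\,\Omega(Z'-Z,dW)=\big(\cL(Z)-\cL'(Z')\big)\,u_idu^i .
\ee
Suppose that $G\ne0$, and let $G_d$ be its lowest term in the $Q$-component of
$W$. Then $d\ge3$ and $Z'-Z=O(Q^{d-1})$, so the terms of degree $d$ obey
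$\pa^{++}G_d=\cL_d-\cL'_d$. Put $q=u^+$, so that $t=1$. The right hand side
becomes a polynomial in $u^-$ alone. Such polynomials are orthogonal to the image
of $\pa^{++}$ in $L^2(SU(2))$, so both sides vanish. The coefficients of $G_d$
have charge $2-d<0$, and $\pa^{++}$ is injective on negative charges. Thus
$G_d=0$, a contradiction. Therefore $G=0$, $Z'=Z$ and $\cL=\cL'$.

\section{An identity for c-map spaces}

Consider the complex Heisenberg group of pairs $g=(\Xi,\phi)$, with product and
left invariant contact form
\be
gg'=\big(\Xi+\Xi',\;\phi+\phi'+\tfrac12\la\Xi,\Xi'\ra\big),\qquad
\theta(g)=d\phi-\tfrac12\la\Xi,d\Xi\ra .
\ee
They satisfy
\be
\theta(gg')=\theta(g)+\theta(g')+\la d\Xi,\Xi'\ra . \label{prod}
\ee

We use the known twistor description of the c-map \cite{npv,apsv}, in the form
recorded in \cite[Section 2.2]{ab}. A point of $M$ is given, modulo $U(1)$, by
$A\in\cC$, $B=\bar A$ and $h=(C,\phi)$ with $C$ real and $\phi$ imaginary. In
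terms of fibre coordinates $\pi_1,\pi_2$ and $\zeta=\pi_2/\pi_1$, the Liouville
form of $\cY$ is
\be
\vartheta=\frac{\pi_1\pi_2}{\rho}\,\theta(g),\qquad
g=h\cdot\big(A/\zeta-\zeta B,\,-c\log\zeta\big),\qquad \rho=\la A,B\ra-c .
\label{tw}
\ee
In the notation of \cite{ab}, with the instanton terms dropped,
$A={\cal R}(z^\Lambda,F_\Lambda)$, $\theta=i{\cal X}$ and $\rho=4r$, and our $c$ is
four times theirs.

The form (\ref{tw}) is polynomial in $\pi_i$, although $g$ is singular at
$\zeta=0,\infty$. By real analyticity, the map $(A,B,h,\pi)\to\cY$ extends
holomorphically to independent $A\in\cC$, $B\in\bar\cC$ and complex $h$ near the
real locus, for all $\pi\ne0$. Equation (\ref{tw}) remains valid there, and $j$
acts by
\be
(A,B,C,\phi,\pi_1,\pi_2)\mapsto
(\bar B,\bar A,\bar C,-\bar\phi,\bar\pi_2,-\bar\pi_1). \label{j}
\ee

Let $p=(\Xi_p,\phi_p)$ be a point of the Heisenberg group. The lines that pass
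through $p$ at $\zeta=1$ are
\be
g=p\cdot(B-A,0)\cdot\big(A/\zeta-\zeta B,\,-c\log\zeta\big). \label{lines}
\ee
We trade $A,B,\pi_i$ for new variables $x,S,T$ defined by
\be
\nu=\frac1\rho,\qquad x=\nu(A+B),\qquad
\pi_1=\sqrt\rho\,\big(S-\tfrac12\nu T\big),\qquad
\pi_2=\sqrt\rho\,\big(S+\tfrac12\nu T\big). \label{new}
\ee
By (\ref{hesse}), $\cH(x)=\nu+c\nu^2$. So for $1+2c\nu\ne0$ the vector $x$ locally
determines $\nu$, and then $A$ and $B$. The function (\ref{I}) becomes
$I=\nu^2+\frac43c\nu^3$. Since $\la A,dA\ra=\la B,dB\ra=0$, we have
\be
d\cH(x)=\nu\la A-B,dx\ra,\qquad dI=2\nu\,d\cH,\qquad (x\cdot\pa-3)I=\nu^2 ,
\label{dI}
\ee
where $\pa=\pa/\pa x$ and the last equation uses $x\cdot\pa\cH=2\cH$.

We first compute $\vartheta$ at fixed $p$. Applying (\ref{prod}) to
(\ref{lines}) gives
\[
\theta(p^{-1}g)=\rho\,d\log\zeta+(1-\zeta^{-1})\la A,dB\ra+(\zeta-1)\la dA,B\ra .
\]
The two brackets have sum $d\rho$ and difference $\rho^2\la x,dx\ra$. Therefore
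\begin{align*}
\frac{\pi_1\pi_2}\rho\,\theta(p^{-1}g)
&=\pi_1d\pi_2-\pi_2d\pi_1+\frac{\pi_2^2-\pi_1^2}{2}\,\frac{d\rho}\rho
-\frac\rho2(\pi_2-\pi_1)^2\la x,dx\ra\\
&=S\,dT-T\,dS-\tfrac12T^2\la x,dx\ra .
\end{align*}
To let $p$ vary we apply (\ref{prod}) once more, together with
\[
\frac{\pi_1\pi_2}\rho=S^2-\tfrac14\nu^2T^2,\qquad
\frac{\pi_1\pi_2}\rho\,\Xi(p^{-1}g)=-STx+\tfrac12\nu^2T^2(A-B).
\]
By (\ref{dI}), all the nonpolynomial terms can be expressed through $I$. We
arrive at the identity
\begin{align}
\vartheta={}&S\,dT-T\,dS-\tfrac12T^2\la x,dx\ra+S^2\theta(p)-ST\la d\Xi_p,x\ra
\nonumber\\
&-\tfrac14T^2\big[\theta(p)\,(x\cdot\pa-3)+d\Xi_p\cdot\pa\big]I(x). \label{id}
\end{align}
Thus $S,T$ and $Tx$ are Darboux coordinates for each $p$, and the prepotential
enters only through $I$.

\section{The Hamiltonian and the Killing potentials}

By the Heisenberg symmetry we may assume that $h$ is the identity at $o$. We let
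$p$ run along the twistor line of $o$:
\be
p=\big(A_0/\lambda-\lambda B_0,\,-c\log\lambda\big),\qquad \lambda=u_2/u_1 .
\ee
Then $\theta(p)=d\log\lambda$ and $d\Xi_p=-x_0\,d\log\lambda$, where
$x_0=A_0/\lambda+\lambda B_0$. We take for $x$ the vector (\ref{x}) and write
\be
x=x_0+y,\qquad \delta=\la x_0,y\ra=(1+c)(\beta-\alpha).
\ee
Since $y$ is linear in $Q$, we have $y\cdot\pa=N$. The last term of (\ref{id})
becomes $-\frac14T^2(N-3)I\,d\log\lambda$.

The remaining variables are fixed by
\be
S=R-\tfrac12T\delta,\qquad R-\tfrac12T=\lambda^{1/2}q_1,\qquad
R+\tfrac12T=\lambda^{-1/2}q_2 . \label{ST}
\ee
Thus $T^2=t^2/(u_1u_2)$, and
\begin{align*}
S\,dT-T\,dS&=q_idq^i-\big(R^2-\tfrac14T^2\big)d\log\lambda+\tfrac12T^2d\delta,\\
S^2+ST\delta&=R^2-\tfrac14T^2\delta^2,\\
d\delta-\la x,dx\ra&=-\la y,dy\ra-2(1+c)(1+\alpha+\beta)\,d\log\lambda .
\end{align*}
Substitution in (\ref{id}) gives
\begin{align}
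\vartheta={}&q_idq^i-\tfrac12T^2\la y,dy\ra\nonumber\\
&-\tfrac14T^2\big[3+4c+4(1+c)(\alpha+\beta)+\delta^2+(N-3)I\big]d\log\lambda .
\label{mid}
\end{align}

Next we need the first Taylor coefficients. By (\ref{dI}), the quadratic term of
$\cH$ at $x_0$ is the bracket of the components of $y$ tangent to $\cC$ and to
$\bar\cC$. Hence
\[
\cH(x)=(1+c)(1+\alpha)(1+\beta)+\la Q',Q''\ra/T^2+O(Q^3).
\]
At $Q=0$ we have $\nu=1$, $dI/d\cH=2$ and $d^2I/d\cH^2=2/(1+2c)$. It follows that
\be
\begin{gathered}
I_0=1+\tfrac43c,\qquad I_1=2(1+c)(\alpha+\beta),\\
I_2=2(1+c)\alpha\beta+\frac{2\la Q',Q''\ra}{T^2}
+\frac{(1+c)^2}{1+2c}(\alpha+\beta)^2 .
\end{gathered}
\ee
The linear map from $(u_1a/t,u_2b/t)$ to $(\alpha,\beta)$ in (\ref{ab}) has
determinant one, and it is chosen so that
\[
(1+c)\Big[\frac{(\alpha+\beta)^2}{1+2c}-(\beta-\alpha)^2\Big]
=2\alpha\beta+\frac{2ab}{T^2}.
\]
These two properties give
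\begin{align*}
T^2\la y,dy\ra-\la Q,dQ\ra
&=\big[(1+c)(2T^2\alpha\beta+ab)+\la Q',Q''\ra\big]d\log\lambda\\
&=\tfrac12T^2(I_2-\delta^2)\,d\log\lambda .
\end{align*}
We insert this in (\ref{mid}) and use $d\log\lambda=u_idu^i/(u_1u_2)$. The result
is (\ref{chart}) with the Hamiltonian (\ref{main}).

So far $u_1u_2\ne0$. A family of charts with singularities in $u$ could describe
a different space, so we must show that ours extends to all $u$. Write
\be
x=\hat A/\lambda+\lambda\hat B,\qquad \hat A\in\cC,\quad \hat B\in\bar\cC .
\label{hat}
\ee
We rescale the parameter $\zeta$ on the line (\ref{lines}) by $\lambda$. This does
not change $g$, $\rho$ or $\pi_1\pi_2$. In the notation of (\ref{tw}), the point
$\Phi(Z,u)$ then has the data
\be
\begin{gathered}
\tilde A=\rho\hat A,\qquad \tilde B=\rho\hat B,\qquad
C=(A_0-\tilde A)/\lambda-\lambda(B_0-\tilde B),\\
\phi=-\tfrac12\la A_0/\lambda-\lambda B_0,\,\tilde A/\lambda-\lambda\tilde B\ra,\\
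\tilde\pi_1=\sqrt\rho\,\Big[q_1+\frac t{2u_2}(1-\nu-\delta)\Big],\qquad
\tilde\pi_2=\sqrt\rho\,\Big[q_2-\frac t{2u_1}(1-\nu+\delta)\Big].
\end{gathered}\label{Phi}
\ee
These have the required homogeneity, and at $Q=0$ they reduce to the point $q$
over $o$. It is enough to prove that they are holomorphic at $u_2=0$. The point
$u_1=0$ is treated in the same way, with the two cones exchanged.

Put $u_1=1$ and $u_2=\lambda$. Represent each cone as a graph over its tangent
space, with values in the tangent space of the other:
$\hat A=\xi+\varphi(\xi)$ and $\hat B=\eta+\bar\varphi(\eta)$. The map $\varphi$
has degree one, so it vanishes together with its first derivative along the line
through $A_0$. Equation (\ref{hat}) reads
\be
\xi=(1+\alpha)A_0+\lambda\big[Q'/t-\lambda\bar\varphi(\eta)\big],\qquad
\eta=(1+\beta)B_0+Q''/t-\lambda^{-2}\varphi(\xi).
\ee
After substitution of the first equation, $\lambda^{-2}\varphi(\xi)$ is
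holomorphic at $\lambda=0$ and of second order in the square bracket. By the
implicit function theorem, $\hat A$ and $\hat B$ are holomorphic in $\lambda$ and
$Q/t$, for bounded $\lambda$ and small $Q/t$. Moreover
$\hat A=(1+\alpha)A_0+O(\lambda)$.

Expanding $\la\hat A,\pa_\lambda\hat A\ra=0$ to first order in $\lambda$, we find
$\la A_0,\hat A\ra=O(\lambda^3)$. The bracket of (\ref{hat}) with $A_0$ then gives
$\la A_0,\hat B\ra=(1+c)(1+\beta)+O(\lambda)$. At $\lambda=0$ we also have
$(1+c)\beta=c\alpha$ by (\ref{ab}). So at this point
\[
\cH(x)=\la\hat A,\hat B\ra=(1+c)(1+\alpha)(1+\beta)=(1+\alpha)+c(1+\alpha)^2,
\]
which means that
\be
\nu=1+\alpha,\qquad \delta=-\alpha,\qquad \tilde A=A_0\qquad
\mbox{at }\lambda=0 .
\ee
These relations remove the poles of $\tilde\pi_1$ and $C$. The pole of $\phi$ is
absent because $\la A_0,\tilde A\ra=O(\lambda^3)$.

Thus $\Phi$ is holomorphic for all $u\ne0$, and so is $\cL$ by (\ref{chart}). The
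term of degree $d$ in (\ref{main}) is $t^{2-d}$ times a function of $Q$ and $u$.
This function is holomorphic for $u\ne0$ and has degree $d-4$ in $u$, so it is a
polynomial. Hence $\cL$ is normal.

It remains to check reality. Let
\be
j(a,Q',Q'',b)=\big(\bar b,\,-\overline{Q''},\,\overline{Q'},\,-\bar a\big).
\ee
Then $j$ sends $t,\lambda,\alpha,\beta,x$ to
$\bar t,-1/\bar\lambda,\bar\beta,\bar\alpha,-\bar x$. Consequently it sends
$\hat A,\hat B,\nu,\delta$ to the conjugates of $\hat B,\hat A,\nu,-\delta$, and
it acts on (\ref{Phi}) as in (\ref{j}). Positivity of the special K\"ahler metric
means that $\la Q',\overline{Q'}\ra<0$ for $Q'\ne0$. So $\Omega(Q,jQ)$ and
$q_i(jq)^i$ are definite of the same sign, as (\ref{action}) requires in the
noncompact case. This completes the proof of (A).

The Killing potentials follow at once. By (\ref{bridge}), the pull-back under
$\Phi$ of any holomorphic function on $\cY$ is constant along the harmonic
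equations, that is, it obeys the conservation law of \cite{go}. For the
Heisenberg isometries the moment maps are $\pi_1\pi_2/\rho$ and
$\pi_1\pi_2\Xi/\rho$. This gives
\be
K^{++}=\nu\,\tilde\pi_1\tilde\pi_2,\qquad
K^{++}_\Xi=\nu\big(\tilde\pi_1\tilde\pi_2C+\tilde\pi_1^2\tilde A
-\tilde\pi_2^2\tilde B\big).
\ee

As a check of the normalization, take $n=1$ and $c=0$, which is $SU(2,1)/U(2)$.
Then $I=(1+\alpha)^2(1+\beta)^2$. With $a=\sqrt2\,Q_1$ and $b=\sqrt2\,Q_2$ we get
$\Omega(Q,dQ)=Q_1dQ_2-Q_2dQ_1$ and $\cL=(Q_1Q_2)^2/t^2$. This is the coefficient
required by the conservation of the coset Killing potentials in \cite{go}.

We turn to (B), for connected $M$. Suppose that there is a polynomial normal
potential at $o$. By the uniqueness proved in Section 2, (\ref{main}) is then
polynomial in $Q$. For $u_1u_2\ne0$ the map $Q\mapsto y$ is invertible, so the
Taylor series of $I$ at $x_0$ terminates. On the ray $sx_0$ we have
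$\cH=(1+c)s^2$, and for $c\ne0$ the function (\ref{I}) is not a polynomial in
$s$. Hence $c=0$, and $I=\cH^2$ is a polynomial, quartic by homogeneity.

If $c=0$ and $\cH^2$ is a quartic polynomial, then at every point $o$ the
potential (\ref{main}) is quartic in $Q$. So $Q\mapsto-Q$ is a symmetry of the
action. It fixes the solutions with $Q=0$, which form the fibre over $o$, and it
acts as $-1$ on the linearized solutions for $Q$, which form $T_oM$. All geodesic
symmetries are thus local isometries, and $M$ is locally symmetric.

Finally, a locally symmetric $M$ has the quartic normal potential of \cite{go}.
This proves (B), and shows that in this case (\ref{main}) coincides with that
potential.

\section{The Alekseevskii spaces}

By \cite{al,dwvp,cortes}, every nonsymmetric Alekseevskii space is the c-map
image, with $c=0$, of a prepotential
\be
F=\frac{X^1\,z\cdot z-\chi^T\gamma(z)\chi}{2X^0},\qquad
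z\in\C^{k+1},\quad\chi\in\C^r,\quad n=k+3+r. \label{F}
\ee
Here $k\ge0$, $z\cdot z=z_0^2-\sum z_l^2$ and $\gamma(z)=z_0-\sum z_l\gamma_l$.
The $\gamma_l$, $l=1,\dots,k$, are real symmetric $r\times r$ matrices with
$\{\gamma_l,\gamma_m\}=2\delta_{lm}$. We also write
$\bar\gamma(z)=z_0+\sum z_l\gamma_l$.

Alekseevsky, Marrani and Spiro \cite{ams} showed that $\cH^2$ is rational for
these models. We need a form of their result that is covariant under the
$so(2,k+1)$ duality symmetry \cite{dwvvp}, and we derive it directly. Arrange the
periods, and likewise any vector of $\C^{2n}$, as
\be
v=(X^0,z,F_1),\qquad \psi=(\chi,F_\chi),\qquad w=(X^1,F_z,-F_0),
\ee
where the index of $F_z$ is raised with the Lorentz metric. For $v=(v_+,z,v_-)$
put $v^2=z\cdot z-2v_+v_-$. Let $\omega$ be the standard symplectic form on the
pairs $\psi=(\psi_1,\psi_2)$, so that
$\omega(\psi,\psi')=\psi_1^T\psi_2'-\psi_2^T\psi_1'$. Then
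\be
i\la x,x'\ra=v\cdot w'-w\cdot v'+\omega(\psi,\psi').
\ee
The matrices
\be
\Gamma(v)=\begin{pmatrix}\gamma(z)&v_+\\2v_-&\bar\gamma(z)\end{pmatrix}
\quad\mbox{satisfy}\quad
\omega\big(\Gamma(v)\psi,\Gamma(v)\psi'\big)=v^2\,\omega(\psi,\psi').
\label{cliff}
\ee
They are thus a Clifford multiplication, and $\psi$ is a spinor. We define the
antisymmetric matrix $\mu=\mu(\psi)$ by
\be
v'\cdot\mu v=\tfrac14\,\omega\big(\Gamma(v)\psi,\Gamma(v')\psi\big). \label{mu}
\ee

On the cone $\cC$, and therefore also on $\bar\cC$, one has for every vector $f$
\be
v^2=v\cdot w=0,\qquad\Gamma(v)\psi=0,\qquad \mu f=(w\cdot f)v-(v\cdot f)w .
\label{cone}
\ee
To verify this, put $X^0=1$ and define $J$ by $J\cdot z'=\chi^T\gamma(z')\chi$.
Then
\[
v=(1,z,\tfrac12z\cdot z),\qquad \psi=(\chi,-\gamma(z)\chi),\qquad
w=X^1v-\tfrac12(0,J,J\cdot z).
\]
For $f=(f_+,z',f_-)$ and $\tilde z=z'-f_+z$ one finds
\[
\Gamma(f)\psi=\big(\gamma(\tilde z)\chi,\;
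\bar\gamma(z)\gamma(\tilde z)\chi-2(v\cdot f)\chi\big),\qquad
w\cdot f=X^1\,v\cdot f-\tfrac12J\cdot\tilde z .
\]
The first relations in (\ref{cone}) are the case $f=v$. The last one follows on
substituting in (\ref{mu}), where the terms with $\bar\gamma(z)$ cancel by
symmetry.

Now let $(v,\psi,w)=A+B$ with $A\in\cC$ and $B\in\bar\cC$. By (\ref{cone}),
$\Gamma(v)\psi=\Gamma(v_B)\psi_A+\Gamma(v_A)\psi_B$. The polarized form of
(\ref{cliff}) then gives
\[
\mu(\psi)v=\mu(\psi_A)v_B+\mu(\psi_B)v_A+\tfrac12\omega(\psi_A,\psi_B)(v_B-v_A).
\]
Using (\ref{cone}) again, we obtain
\[
v^2w-(v\cdot w)v+2\mu v=i\la A,B\ra\,(v_B-v_A).
\]
Since $(v_B-v_A)^2=-v^2$, the square of this equation is
\be
\cH^2=v^2w^2-(v\cdot w)^2+4\,w\cdot\mu v+4\,\frac{(\mu v)^2}{v^2}. \label{H2}
\ee

The space is homogeneous, so one base point suffices. We take $\chi=0$, $z_l=0$,
$X^0=\frac12$ and $X^1=z_0=-\frac i2$. Then $A_0=(e_0,0,-ie_0)$ with $e_0^2=0$
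and $e_0\cdot\bar e_0=\frac12$. Hence $\la A_0,B_0\ra=1$, and $e=e_0+\bar e_0$ is
a unit vector. We parametrize
\be
Q=\big(Y^1+Y^2,\;\psi,\;-i(Y^1-Y^2)\big),
\ee
which gives
\be
\Omega(Q,dQ)=Y^1\cdot dY^2-Y^2\cdot dY^1-\tfrac i2\,\omega(\psi,d\psi).
\ee
In these coordinates $A_0$ has $Y^1=e_0$, $Y^2=0$, and $B_0$ has $Y^1=0$,
$Y^2=\bar e_0$. Linearizing the periods at $A_0$, we find
\begin{align*}
E'&:\quad Y^1\perp e_0,\bar e_0,\qquad Y^2\in\C e_0,\qquad \Gamma(e_0)\psi=0,\\
E''&:\quad Y^2\perp e_0,\bar e_0,\qquad Y^1\in\C\bar e_0,\qquad
\Gamma(\bar e_0)\psi=0 .
\end{align*}

The function (\ref{H2}) is invariant under the complex spin group. We apply to
(\ref{x}) the rotation $e_0\mapsto\lambda e_0$,
$\bar e_0\mapsto\bar e_0/\lambda$. It multiplies the kernels of $\Gamma(e_0)$ and
$\Gamma(\bar e_0)$ by $\lambda^{1/2}$ and $\lambda^{-1/2}$. The rotated vector $x$
has the three components
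\[
e_0+u_1Y^1/t,\qquad \bar e_0+u_2Y^2/t,\qquad \sqrt{u_1u_2}\;\psi/t .
\]
The first three terms of (\ref{H2}) form a quartic polynomial, so only their top
part contributes to (\ref{main}). It equals
\[
\frac{4u_1^2u_2^2}{t^4}\big[(Y^1\!\cdot Y^2)^2-(Y^1)^2(Y^2)^2
+2i\,Y^2\!\cdot\mu Y^1\big].
\]
The last term of (\ref{H2}) is $4u_1^2u_2^2t^{-4}(\mu v)^2/v^2$, where now
$v=te+u_iY^i$. The ratio $(\mu v)^2/v^2$ is quartic in $\psi$ and has degree zero
in $(t,Y)$. Therefore $N-3$ acts on it as $1-t\pa/\pa t$. This proves
(\ref{alek}).

The potential (\ref{alek}) is manifestly invariant under the $SU(2)$ that rotates
$q$, $u$ and $Y$ together, and under the spin rotations that fix $e$. This agrees
with the isotropy group in the description of Cort\'es \cite{cortes2}. By (B), a
space of the family (\ref{F}) is symmetric exactly when $v^2$ divides
$(\mu v)^2$, that is, when $\mu^2$ is a multiple of the unit matrix for every
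$\psi$. The last term of (\ref{alek}) is then a quartic in $\psi$ alone.

To summarize, formula (\ref{main}) gives the harmonic Lagrangian of every c-map
space, at tree level and at one loop, near any of its points. By \cite{bl},
formula (\ref{alek}) and the quartics of \cite{go} together cover all homogeneous
quaternionic K\"ahler manifolds of nonzero scalar curvature. The expectation of
\cite{go} thus holds with rational functions in place of polynomials, and in
normal form the denominator cannot be removed. We have not excluded polynomial
potentials that are not normal, and we have not treated instanton corrections.

\end{document}
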